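\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\calT}{\mathcal T}
\newcommand{\dT}{\widetilde{\mathcal T}}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\err}{\operatorname{err}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title[Two-point observations]{Two-point observations in graphs of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Szegedy proved that, for graphings of uniformly bounded degree, local-global convergence is equivalent to convergence of colored star statistics, and also of colored cherry statistics. We remove the degree bound, reduce the observation from three vertices to two, and determine the optimal exponent of continuity. The pair statistic of a coloring consists of two laws: that of the colors of a random vertex and a neighbour, and that of the colors of two neighbours of a random vertex. For every graph sequence, convergence of pair statistics is equivalent to convergence of cherries, of stars, and of all tree-indexed random walks that are damped at hubs. A sequence of locally finite graphings is local-global convergent if and only if it is tight and its pair statistics converge. Tree statistics depend on pair statistics with H\"older exponent $1/2$ in general, and with exponent $1$ when the root is sampled from a reversible measure. Both exponents are best possible, and the constants do not depend on the degrees.
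\end{abstract}

\maketitle

\section{Introduction}

Limit theories for sparse graphs are built on local sampling. Benjamini and Schramm \cite{BS} compare graphs through the distribution of the ball around a random vertex. In local-global convergence \cite{BR,HLSz}, the vertices are first colored in an arbitrary way, and one compares the sets of all distributions of colored balls that can be produced.

Szegedy \cite{Sz} recently showed that large balls are not needed for this. If the degrees are uniformly bounded, then the local-global topology is generated by colored stars. It is even generated by colored cherries, which consist of the root and two distinct random neighbours. His proof uses the degree bound throughout: vertices are colored by models of their balls, every defect is detected with probability bounded in terms of the maximum degree, and the conclusion rests on the compactness theorem of \cite{HLSz}. On the other hand, cherry statistics make sense for all graphs, and \cite{Sz} proposes them as the basis of a general limit theory. This raises the question of what they determine when the degrees are unbounded.

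We answer this question, using an observation that is smaller than a cherry.

\begin{definition}[Pair statistic]\label{def:pair}
Let $f$ be a vertex coloring of a graph. Choose a random vertex $x$, a uniform neighbour $y$ of $x$, and a uniform neighbour $z\neq y$ of $x$. If $y$ or $z$ does not exist, its color is a special symbol $*$. The \emph{cherry statistic} of $f$ is the law of $(f(x),f(y),f(z))$. The \emph{pair statistic} of $f$ consists of the law of $(f(x),f(y))$ and the law of $(f(y),f(z))$.
\end{definition}

In a graph with large degrees, the natural substitute for a ball is a random walk indexed by a finite tree \cite{BP}. We record the colors that the walk sees and which of its positions coincide. When balls have bounded size, this is as good as seeing the balls.

One obstruction appears in general. A walk from a uniform root may step into a negligible set of hubs, whose own neighbourhoods no cherry ever samples. Because of this, the unrestricted extension of the star theorem is false (Proposition~\ref{prop:hubs}). It is the only obstruction: if the walk is damped at hubs, then the equivalence holds with no hypothesis. Informally, our main results (Theorems~\ref{thm:main}, \ref{thm:comparison} and~\ref{thm:sharp}) are as follows.

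\begin{theorem*}
For an arbitrary sequence of locally finite graphings, convergence of pair statistics, of cherry statistics, of star statistics and of damped tree statistics are equivalent. Local-global convergence is equivalent to any of these together with tightness. An error $\delta$ in the pair statistics causes an error $O(\sqrt\delta)$ in the damped tree statistics, and an error $O(\delta)$ if the root distribution is reversible. These bounds are uniform in the degrees and have the optimal order.
\end{theorem*}

Bounded-degree sequences are tight, so this contains both main theorems of \cite{Sz}. Neither of the two laws in the pair statistic can be omitted (Section~\ref{sec:sharp}).

The results also apply to action convergence. Backhausz and Szegedy \cite{BSz} deduced from the star theorem that it agrees with local-global convergence for bounded-degree graphings. Corollary~\ref{cor:action} gives the corresponding statement for the random walk operators of all finite graphs. In a related direction, Amran, Gilat and Levie \cite[Theorem 5.2]{AGL} showed that action convergence of operators with uniformly bounded fibres implies convergence of iterated degree measures. These describe the colors along a tree, but not the coincidences.

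Two ideas in our proof come from \cite{Sz}. The first is to color a vertex by a claim about its surroundings and then test the claim locally. The second is to turn a one-sided inequality into an equality by exchanging the two graphs. What is new is that our claims are vectors, which are tested and combined by Euclidean estimates that do not depend on the dimension.

Section~\ref{sec:definitions} contains the definitions and the precise statements. Section~\ref{sec:comparison} proves the quantitative bounds, and Section~\ref{sec:main} deduces the equivalences. Section~\ref{sec:sharp} shows that the results are sharp.

\section{Pairs, stars and trees}\label{sec:definitions}

A \emph{sampled graph} $G=(X,\nu,E)$ is a simple Borel graph on a standard Borel space $X$, with all degrees finite, together with a Borel probability measure $\nu$ from which the root is chosen. It is a \emph{graphing} if
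\begin{equation}\label{eq:mtp}
 \int_A e(x,B)\,d\nu(x)=\int_B e(x,A)\,d\nu(x)
\end{equation}
for all Borel sets $A,B$, where $e(x,B)$ counts the neighbours of $x$ in $B$. We never assume a bound on the degrees. A finite graph with the uniform measure is a graphing. A $k$-coloring is a Borel map $X\to[k]$, and we freely identify $[k]$ with other finite sets. By the Lusin--Novikov theorem, all functions constructed below can be taken to be Borel.

Let $P(x,\cdot)$ be the uniform distribution on the neighbours of $x$, or the point mass at $x$ if $x$ is isolated. We write $P\varphi(x)=\int\varphi(y)P(x,dy)$, and $\nu P$ for the law of the walk after one step from $\nu$. We call $G$ \emph{reversible} if the measure $\nu(dx)P(x,dy)$ is symmetric. Regular graphings are reversible, and so is every finite graph with $\nu(x)$ proportional to $\deg x$.

The distance between two measures on a countable set is half their $\ell^1$ distance, and $d_H$ is the associated Hausdorff distance. The distance between two pair statistics is the larger of the distances between their components. Let $D_k(G,G')$ be the Hausdorff distance between the sets of pair statistics of all $k$-colorings of $G$ and of $G'$. Merging colors shows that $D_k$ is non-decreasing in $k$.

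Let $T$ be a finite tree with root $o$ and at least one edge. Its vertices are called \emph{nodes}. The \emph{$T$-indexed walk} $(x_u)_{u\in T}$ is obtained by choosing $x_o$ according to $\nu$ and then, independently for each child $v$ of a node $u$, choosing $x_v$ according to $P(x_u,\cdot)$. Given a coloring $f$, the \emph{outcome} of the walk consists of the colors $(f(x_u))_{u\in T}$ and of the partition of the nodes in which $u$ and $v$ share a block exactly when $x_u=x_v$. Let $\tau_T(G,f)$ be the law of the outcome.

To define the damped version, put
\[
 \theta=\frac{d\nu}{d(\nu+\nu P)}\colon X\to[0,1].
\]
In a finite graph with the uniform measure, a non-isolated vertex $y$ has $\theta(y)=(1+\sum_{x\sim y}1/\deg x)^{-1}$. Thus $\theta$ is small exactly at the vertices that attract far more than their share of the walk. In a reversible graph, $\theta=1/2$. Let $\Theta$ be the product of the numbers $\theta(x_u)$ over all nodes $u\neq o$ that have children, and define a sub-probability measure on outcomes by
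\[
 \widetilde\tau_T(G,f)(\omega)=\E\bigl[\Theta\,\one(\text{the outcome is }\omega)\bigr].
\]
By the definition of $\theta$,
\begin{equation}\label{eq:damping}
 \theta\cdot(\nu P)\leq\nu.
\end{equation}
It follows by induction on the depth that $\widetilde\tau_T$ does not depend on the version of $\theta$.

Let $\calT_{k,T}(G)$ and $\dT_{k,T}(G)$ be the closures of the sets of all $\tau_T(G,f)$ and of all $\widetilde\tau_T(G,f)$, where $f$ ranges over $k$-colorings. Similarly, let $\calQ_{k,r}(G)$ be the closure of the set of laws of the rooted, induced, $k$-colored ball $B_r(x)$, where $x\sim\nu$.

\begin{definition}[Convergence]
A sequence $(G_n)$ is \emph{pair convergent}, or \emph{cherry convergent}, if for every $k$ the corresponding sets of statistics form a Cauchy sequence in the Hausdorff distance. It is \emph{tree convergent}, \emph{damped-tree convergent} or \emph{local-global convergent} if the same holds for all $\calT_{k,T}$, all $\dT_{k,T}$ or all $\calQ_{k,r}$, respectively. It is \emph{star convergent} if this holds for all $\calT_{k,T}$ with $T$ of depth one.
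\end{definition}

For bounded degrees, a tree of depth one with many leaves finds all neighbours of the root with probability close to one. Star convergence then agrees with the notion in \cite{Sz}.

\begin{definition}[Hubs and tightness]
A family of sampled graphs is \emph{hub-free} if for every $\varepsilon>0$ there is $\eta>0$ such that, in every member, $\nu(A)\leq\eta$ implies $\nu P(A)\leq\varepsilon$. It is \emph{tight} if, for every $r$, we have $\nu\{x:|B_r(x)|>N\}\to0$ as $N\to\infty$, uniformly over the family.
\end{definition}

For example, the family of all reversible sampled graphs is hub-free.

\begin{theorem}[Pair theorem]\label{thm:main}
For every sequence $(G_n)$ of sampled graphs, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
 \item $(G_n)$ is pair convergent;
 \item $(G_n)$ is cherry convergent;
 \item $(G_n)$ is star convergent;
 \item $(G_n)$ is damped-tree convergent.
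\end{enumerate}
If the sequence is hub-free, these are also equivalent to tree convergence. A sequence of graphings is local-global convergent if and only if it is tight and pair convergent.
\end{theorem}

We deduce this from a comparison between two individual graphs.

\begin{theorem}[Comparison theorem]\label{thm:comparison}
Let $k\geq1$ and let $T$ be a rooted tree with $t$ nodes. There is a constant $C=C(k,T)$ with the following property. Let $G,G'$ be sampled graphs, let $0<\gamma\leq1/2$ and $K\geq\exp(C\gamma^{-3})$, and put
\[
 \delta=D_K(G,G')+\gamma .
\]
\begin{enumerate}[label=(\roman*)]
 \item We always have $d_H(\dT_{k,T}(G),\dT_{k,T}(G'))\leq C\sqrt\delta$.
 \item If both graphs satisfy $\nu P\leq\Lambda\nu$, then $d_H(\calT_{k,T}(G),\calT_{k,T}(G'))\leq C\Lambda^{t/2}\sqrt\delta$.
 \item If both graphs are reversible, then $d_H(\calT_{k,T}(G),\calT_{k,T}(G'))\leq C\delta$.
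 \item Within a hub-free family, $d_H(\calT_{k,T}(G),\calT_{k,T}(G'))\to0$ uniformly as $\delta\to0$.
\end{enumerate}
\end{theorem}

The powers of $\delta$ are optimal by Theorem~\ref{thm:sharp}. We make no such claim for the number $K$ of colors.

With unbounded degrees, finitely many colors cannot separate all nearby vertices. The following substitute will suffice.

\begin{lemma}[Almost separating colorings]\label{lem:separate}
Let $\mu$ be a Borel measure on $X^2$ of mass at most one, and let $q\geq1$. There is a $q$-coloring $s$ with $\mu\{(x,y):x\neq y,\ s(x)=s(y)\}\leq2/q$.
\end{lemma}

\begin{proof}
Take a refining sequence of finite Borel partitions that separates points. In one of them, the pairs of distinct points that lie in a common cell have measure at most $1/q$. Color the cells of this partition independently and uniformly. The expected measure of the set in question is at most $2/q$.
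\end{proof}

\section{Proof of the comparison theorem}\label{sec:comparison}

We first show that pair statistics allow a coloring to be copied from $G'$ to $G$ together with its approximate relations of the form $P\varphi=\psi$. We then express tree statistics through such relations, using equality of auxiliary colors in place of equality of vertices. At the end we show that the auxiliary colors report almost no false coincidences.

We write $|\cdot|$ for Euclidean norms and $\|\varphi\|_\mu=(\int|\varphi|^2d\mu)^{1/2}$. Primed symbols refer to $G'$.

\subsection{Copying linear relations}

\begin{lemma}[Copying]\label{lem:copy}
Let $A$ be a finite set, $q_0=\lceil2/\gamma\rceil$, $K\geq|A|q_02^{q_0}$ and $\delta=D_K(G,G')+\gamma$. For every coloring $g'\colon X'\to A$ there is a coloring $g\colon X\to A$ with the following properties.
\begin{enumerate}[label=(\alph*)]
 \item The law of $(g(x),g(y))$ under $\nu(dx)P(x,dy)$ is within distance $\delta$ of the corresponding law for $g'$.
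 \item For all maps $\varphi,\psi$ from $A$ to the unit ball of a Euclidean space,
 \[
  \|P(\varphi\circ g)-\psi\circ g\|_\nu^2\leq2\|P'(\varphi\circ g')-\psi\circ g'\|_{\nu'}^2+O(\delta),
 \]
 with an absolute implied constant.
\end{enumerate}
\end{lemma}

\begin{proof}
The two neighbours in Definition~\ref{def:pair} are sampled without replacement. To correct for this we need to know
\[
 \iota(x)=1/\max(\deg x,1).
\]
A \emph{certificate} consists of a $q_0$-coloring $s$ and a list $L(x)\subseteq[q_0]$ at every vertex. Its guess for $\iota(x)$ is $\lambda(x)=1/|L(x)|$, with $\lambda(x)=0$ if the list is empty. With $y,z$ as in Definition~\ref{def:pair}, put
\[
\begin{aligned}
 \err(x)={}&2\,\Prob\bigl(y\text{ exists},\ L(x)\neq\emptyset,\ s(y)\notin L(x)\bigm|x\bigr)\\
 &+\Prob\bigl(z\text{ exists},\ s(y)=s(z)\bigm|x\bigr).
\end{aligned}
\]
Every certificate satisfies
\begin{equation}\label{eq:certificate}
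 \lambda(x)-\iota(x)\leq\err(x).
\end{equation}
This is clear if $\deg x\leq1$ or $L(x)=\emptyset$. Otherwise, recolor the neighbours of $x$ whose color is outside $L(x)$ by a fixed element of $L(x)$. Two independent uniform neighbours now have the same color with probability at least $1/|L(x)|$, by the Cauchy--Schwarz inequality. This probability is at most $1/\deg x+\err(x)$, which proves \eqref{eq:certificate}.

On $G'$, use Lemma~\ref{lem:separate} to choose $s'$ such that $z$ exists and $s'(y)=s'(z)$ with probability at most $\gamma$. If $\deg x\leq q_0$, let $L'(x)$ have $\max(\deg x,1)$ elements and contain the $s'$-colors of all neighbours of $x$. Otherwise let $L'(x)=\emptyset$. Then
\[
 0\leq\iota'-\lambda'\leq\gamma,\qquad\E\err'\leq\gamma.
\]
The coloring $(g',s',L')$ has at most $K$ colors. Choose a coloring $(g,s,L)$ of $G$ whose pair statistic is within $\delta$ of its pair statistic. Property (a) is immediate. Moreover,
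\[
 \E\err\leq4\delta,\qquad\E\lambda\geq\E\iota'-2\delta.
\]
By \eqref{eq:certificate}, $\E\iota\geq\E\iota'-6\delta$. This inequality involves no coloring, so exchanging the two graphs gives $\E\iota'\geq\E\iota-6\delta$. Hence $\E(\iota-\lambda)\leq8\delta$. Using \eqref{eq:certificate} again, we obtain
\begin{equation}\label{eq:degree}
 \E|\iota-\lambda|\leq\E(\iota-\lambda)+2\,\E\err\leq16\delta.
\end{equation}

For $a\in\{0,\frac12,\frac13,\dots\}$ put $w(a)=1/(1-a)$ and $b(a)=a/(1-a)$, and put $w(1)=b(1)=1$. Both functions are $4$-Lipschitz, and $1\leq w\leq2$. Abbreviate $\varphi\circ g$ and $\psi\circ g$ to $\varphi$ and $\psi$. With $w$ and $b$ evaluated at $\iota(x)$, we have
\begin{equation}\label{eq:identity}
\begin{aligned}
 w\,|P\varphi(x)-\psi(x)|^2={}&\E\bigl[\langle\varphi(y),\varphi(z)\rangle\bigm|x\bigr]\\
 &+b\,P(|\varphi|^2)(x)-2w\langle P\varphi(x),\psi(x)\rangle+w|\psi(x)|^2,
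\end{aligned}
\end{equation}
where the first term on the right is zero if $z$ does not exist. Indeed, if $\deg x=n\geq2$, that term equals
\[
 \frac{n^2|P\varphi(x)|^2-nP(|\varphi|^2)(x)}{n(n-1)},
\]
while for $\deg x\leq1$ we have $|P\varphi(x)|^2=P(|\varphi|^2)(x)$.

Integrate \eqref{eq:identity}, and replace $\iota$ by $\lambda$ on the right. By \eqref{eq:degree}, this costs $O(\delta)$. The result is the mean of a bounded function of the colors of $y,z$, plus the mean of a bounded function of the colors of $x,y$. It therefore changes by $O(\delta)$ when we pass to $G'$. There we replace $\lambda'$ by $\iota'$ and apply \eqref{eq:identity} again. Since $1\leq w\leq2$, property (b) follows.
\end{proof}

\subsection{Messages on a tree}

From now on, implied constants may depend on $k$ and $T$. We treat the damped and undamped walks together. In the damped case, put $\theta_v=\theta$ if $v\neq o$ has children, and $\theta_v=1$ otherwise. In the undamped case, put $\theta_v=1$ for all $v$. In both cases let $\Theta=\prod_v\theta_v(x_v)$.

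Let $q=\lceil2t^2/\gamma\rceil$, and let $c=(f,s)\colon X\to[k]\times[q]$ be a coloring. For $\alpha\in[k]^T$ and a partition $\pi$ of the nodes, define
\[
 h_{\alpha,\pi}(G,c)=\E\bigl[\Theta\,\one\bigl(f(x_u)=\alpha_u\text{ for all }u,\ s(x_u)\text{ is constant on each block}\bigr)\bigr].
\]
Fix $\alpha$ and $\pi$. We compute this number by passing vectors along the edges of $T$.

Introduce a variable $\zeta_B\in[q]$ for every block $B$ of $\pi$. A block \emph{crosses} the edge $uv$ if it meets both components of $T-uv$. Let $H_{uv}=H_{vu}$ be the space of real functions of the variables of the blocks crossing $uv$, with the $\ell^2$ norm for the counting measure. For a node $v$ lying in the block $B(v)$, and for a color $(i,j)\in[k]\times[q]$, define a multilinear form in the vectors $a_w\in H_{wv}$, $w\sim v$, by
\[
 \Psi_v\bigl((i,j);(a_w)_{w\sim v}\bigr)=\one(i=\alpha_v)\sum_{\zeta:\,\zeta_{B(v)}=j}\ \prod_{w\sim v}a_w(\zeta).
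\]
The sum runs over the variables of the blocks other than $B(v)$ that cross an edge at $v$. The next estimate does not involve $q$, and this is essential for the optimal exponents. It is an instance of the generalized H\"older inequality \cite{F}.

\begin{lemma}\label{lem:holder}
We have $|\Psi_v((i,j);(a_w))|\leq\prod_w|a_w|$.
\end{lemma}

\begin{proof}
A block that avoids $v$ and crosses one edge at $v$ must cross another. Hence every summation variable occurs in at least two factors. For $n\geq2$ functions of one variable,
\[
 \sum_\xi\prod_{l=1}^n|b_l(\xi)|\leq\prod_{l=1}^n\Bigl(\sum_\xi b_l(\xi)^2\Bigr)^{1/2}.
\]
Apply this to the summation variables one at a time. Fixing $\zeta_{B(v)}$ can only decrease the norms.
\end{proof}

For $u\sim v$, define $\Phi_{vu}((i,j);(a_w)_{w\neq u})\in H_{vu}$ by requiring, for all $a_u\in H_{vu}$, that
\begin{equation}\label{eq:duality}
 \bigl\langle\Phi_{vu}((i,j);(a_w)_{w\neq u}),a_u\bigr\rangle=\Psi_v((i,j);(a_w)_{w\sim v}).
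\end{equation}
This is a multilinear map of norm at most one. Starting from the leaves, define the \emph{messages} $F_{vu}\colon X\to H_{vu}$, for both orientations of every edge, by
\[
 F_{vu}(x)=\theta_v(x)\,\Phi_{vu}\bigl(c(x);(PF_{wv}(x))_{w\neq u}\bigr).
\]

By induction, the messages have the following meaning. Run the walk indexed by the component $S$ of $T-uv$ that contains $v$, starting from $x_v=x$, and give it the weight $\prod_{w\in S}\theta_w(x_w)$. The coordinate $\zeta$ of $F_{vu}(x)$ is the weighted probability that the $f$-colors agree with $\alpha$ on $S$, that the $s$-colors are constant on each set $B\cap S$, and that this constant is $\zeta_B$ whenever $B$ crosses $uv$. In particular, $F_{vu}(x)$ is a sub-probability vector, and
\begin{equation}\label{eq:h}
 h_{\alpha,\pi}(G,c)=\int\Psi_o\bigl(c;(PF_{vo})_{v\sim o}\bigr)\,d\nu.
\end{equation}

\subsection{Copying messages}

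In the rest of this section, $\varepsilon$ denotes a quantity that is $O(\sqrt\delta)$ in case (i) of Theorem~\ref{thm:comparison}, $O(\Lambda^{t/2}\sqrt\delta)$ in case (ii) and $O(\delta)$ in case (iii), and that tends to zero uniformly with $\delta$ in case (iv). We use the damped walk in case (i) only.

\begin{lemma}\label{lem:messages}
For every coloring $c'\colon X'\to[k]\times[q]$ there is a coloring $c\colon X\to[k]\times[q]$ such that $|h_{\alpha,\pi}(G,c)-h_{\alpha,\pi}(G',c')|\leq\varepsilon$ for all $\alpha$ and $\pi$.
\end{lemma}

\begin{proof}
\emph{The labels.} Put $n=\lceil\gamma^{-2}\rceil$. A sub-probability vector in $\mathbb R^N$ is the mean of a random element of $\{0,e_1,\dots,e_N\}$, and the average of $n$ independent copies has mean square error at most $1/n$. So the sub-probability vectors have a $\gamma$-net of size at most $(N+1)^n$. This is Maurey's argument \cite{P}. In our case $N\leq q^t$.

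Let $g'(x)$ consist of the following data:
\begin{itemize}
 \item the color $c'(x)$;
 \item a multiple $\widehat\theta'(x)\in[0,1]$ of $\gamma$ within $\gamma$ of $\theta'(x)$;
 \item for every $\alpha$, $\pi$ and oriented edge $vu$, a net point $m'_{vu}(x)$ within $\gamma$ of $P'F'_{vu}(x)$.
\end{itemize}
This coloring has $\exp(O(\gamma^{-3}))$ colors, so Lemma~\ref{lem:copy} applies if $C$ is large. It gives a coloring $g$ of $G$, with components $c$, $\widehat\theta$ and $m_{vu}$. Fix $\alpha,\pi$, and let $F_{vu}$ be the true messages of $(G,c)$.

Define $\widehat\theta_v$ from $\widehat\theta$ as $\theta_v$ was defined from $\theta$, and set
\[
 M_{vu}=\widehat\theta_v\,\Phi_{vu}\bigl(c;(m_{wv})_{w\neq u}\bigr),\qquad R_{vu}=PM_{vu}-m_{vu}.
\]
Both $M_{vu}(x)$ and $m_{vu}(x)$ are functions of $g(x)$ with values in the unit ball. On $G'$, multilinearity gives $|M'_{vu}-F'_{vu}|=O(\gamma)$ everywhere, and hence $|R'_{vu}|=O(\gamma)$. Lemma~\ref{lem:copy}(b) now yields
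\begin{equation}\label{eq:residual}
 \|R_{vu}\|_\nu=O(\sqrt\delta)\qquad\text{for every oriented edge }vu.
\end{equation}

\emph{The damping factor.} For Borel $\chi\colon X\to[0,1]$ put
\[
 I_G(\chi)=\int(1-\chi)^2d\nu+\int\chi^2d(\nu P).
\]
Since $\theta(1-\chi)^2+(1-\theta)\chi^2=\theta(1-\theta)+(\chi-\theta)^2$, we have
\[
 I_G(\chi)=I_G(\theta)+\|\chi-\theta\|^2_{\nu+\nu P}.
\]
By Lemma~\ref{lem:copy}(a),
\[
 I_G(\theta)\leq I_G(\widehat\theta)\leq I_{G'}(\widehat\theta')+2\delta\leq I_{G'}(\theta')+O(\delta).
\]
Exchanging the graphs gives $I_{G'}(\theta')\leq I_G(\theta)+O(\delta)$. Therefore
\begin{equation}\label{eq:theta}
 \|\widehat\theta-\theta\|_{\nu P}=O(\sqrt\delta).
\end{equation}

\emph{Propagation of errors.} For a node $v$ with parent $u$, put
\[
 e_v=F_{vu}-M_{vu},\qquad a_v=PF_{vu}-m_{vu}=R_{vu}+Pe_v.
\]
Below, $w$ runs over the children of $v$. By Lemma~\ref{lem:holder}, pointwise,
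\begin{equation}\label{eq:pointwise}
 |e_v|\leq|\theta_v-\widehat\theta_v|+\theta_v\sum_w|a_w|.
\end{equation}
Jensen's inequality gives $\|Pe_v\|_\nu\leq\|e_v\|_{\nu P}$. Together with \eqref{eq:residual} and \eqref{eq:theta}, this implies
\[
 \|a_v\|_\nu\leq O(\sqrt\delta)+\sum_w\|\theta_va_w\|_{\nu P}.
\]
In case (i), each summand is at most $\|a_w\|_\nu$, by \eqref{eq:damping}. In case (ii), it is at most $\sqrt\Lambda\|a_w\|_\nu$. In case (iv), it tends to zero uniformly with $\|a_w\|_\nu$, because $|a_w|\leq2$ and the family is hub-free. Induction from the leaves shows that $\|a_v\|_\nu\leq\varepsilon$ in these three cases.

Let $\widehat h=\int\Psi_o(c;(m_{vo})_{v\sim o})\,d\nu$. The integrand is a bounded function of $g(x)$. By Lemma~\ref{lem:copy}(a), and by \eqref{eq:h} for $G'$,
\begin{equation}\label{eq:hhat}
 \widehat h=h_{\alpha,\pi}(G',c')+O(\delta).
\end{equation}
By \eqref{eq:h} for $G$, we have $|h_{\alpha,\pi}(G,c)-\widehat h|\leq\sum_{v\sim o}\|a_v\|_\nu$. This settles cases (i), (ii) and (iv).

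\emph{The reversible case.} Now $\theta_v=\widehat\theta_v=1$. Case (ii) with $\Lambda=1$ and \eqref{eq:pointwise} show that all $\|a_v\|_\nu$ and $\|e_v\|_\nu$ are $O(\sqrt\delta)$. Thus every term that contains two errors has integral $O(\delta)$, and it remains to bound the linear terms. For a node $v$ with parent $u$, put
\[
 J_v=\int\langle M_{uv},a_v\rangle\,d\nu.
\]
Substituting $PF_{vo}=m_{vo}+a_v$ in \eqref{eq:h} and using \eqref{eq:duality}, we get
\begin{equation}\label{eq:expansion}
 h_{\alpha,\pi}(G,c)=\widehat h+\sum_{v\sim o}J_v+O(\delta).
\end{equation}

Split $J_v$ according to $a_v=R_{vu}+Pe_v$. The first part is the mean of $\langle M_{uv}(x),M_{vu}(y)-m_{vu}(x)\rangle$ under $\nu(dx)P(x,dy)$. This is a bounded function of $(g(x),g(y))$ whose mean on $G'$ is $O(\gamma)$. So the first part is $O(\delta)$ by Lemma~\ref{lem:copy}(a). For the second part, reversibility and \eqref{eq:residual} for the edge $uv$ give
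\[
 \int\langle M_{uv},Pe_v\rangle\,d\nu=\int\langle PM_{uv},e_v\rangle\,d\nu=\int\langle m_{uv},e_v\rangle\,d\nu+O(\delta).
\]
Finally, by \eqref{eq:duality},
\[
\begin{aligned}
 \langle m_{uv},e_v\rangle
 &=\Psi_v\bigl(c;m_{uv},(m_{wv}+a_w)_w\bigr)-\Psi_v\bigl(c;m_{uv},(m_{wv})_w\bigr)\\
 &=\sum_w\langle M_{vw},a_w\rangle+O\Bigl(\sum_w|a_w|^2\Bigr).
\end{aligned}
\]
Hence $J_v=\sum_wJ_w+O(\delta)$, and induction from the leaves gives $J_v=O(\delta)$. Case (iii) follows from \eqref{eq:hhat} and \eqref{eq:expansion}.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Let $f'$ be a $k$-coloring of $G'$. Given an auxiliary coloring $s$, call a pair of nodes $u,v$ a \emph{false coincidence} if $x_u\neq x_v$ but $s(x_u)=s(x_v)$. Apply Lemma~\ref{lem:separate} to the average of the $t^2$ laws of $(x_u,x_v)$ in $G'$. We obtain $s'\colon X'\to[q]$ for which a false coincidence occurs with probability at most $\gamma$. Let $c=(f,s)$ be given by Lemma~\ref{lem:messages} for $c'=(f',s')$.

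For distinct nodes $u,v$, let $N_{uv}(G)=\E[\Theta\,\one(x_u=x_v)]$. Take the partition whose only non-singleton block is $\{u,v\}$, and sum the conclusion of Lemma~\ref{lem:messages} over $\alpha$. This gives
\[
 N_{uv}(G)\leq\E\bigl[\Theta\,\one(s(x_u)=s(x_v))\bigr]\leq N_{uv}(G')+k^t\varepsilon+\gamma.
\]
The outer terms involve no coloring, so exchanging the graphs gives $N_{uv}(G')\leq N_{uv}(G)+k^t\varepsilon+\gamma$. It follows that false coincidences have weighted probability $O(\varepsilon+\gamma)$ in $G$ as well.

Up to this error, we may therefore replace the partition by position, in both graphs, with the partition by auxiliary color. The weighted probability that the latter equals $\pi$ and that the $f$-colors equal $\alpha$ is a fixed linear combination of the numbers $h_{\alpha,\rho}$, with $\rho$ coarser than or equal to $\pi$, by M\"obius inversion. Hence the tree statistics of $f$ and $f'$ are at distance $O(\varepsilon+\gamma)$. Since $\gamma\leq\delta$, and since the roles of $G$ and $G'$ can be exchanged, the theorem follows.
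\end{proof}

\section{Proof of the pair theorem}\label{sec:main}

We use the following observation several times. A sequence of sets is Cauchy if, for every $\eta>0$, it stays within distance $\eta$ of the image of some Cauchy sequence of sets under a fixed uniformly continuous map.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:comparison}(i) shows that (a) implies (d). Trees of depth one are not damped, so (d) implies (c). Taking marginals shows that (b) implies (a).

To see that (c) implies (b), consider a tree of depth one with $n$ leaves. If the first leaf is at $x_o$, then the root is isolated. Otherwise let $y$ be the position of the first leaf, and let $z$ be the first leaf position different from $y$, if there is one. This produces the cherry statistic up to an error of at most $2^{1-n}$, for every graph and every coloring. Thus (a)--(d) are equivalent.

For hub-free sequences, (a) implies tree convergence by Theorem~\ref{thm:comparison}(iv), and tree convergence implies (c).

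Now let the $G_n$ be graphings. Suppose that they are local-global convergent. The laws of the uncolored $r$-balls converge in $\ell^1$, so the sequence is tight. The pair statistic is a linear image of the law of the colored $1$-ball, so the sequence is pair convergent.

Conversely, suppose that the sequence is tight and pair convergent. For a Borel set $A$, let $A_N$ consist of its vertices of degree at most $N$. If $|B_2(x)|\leq N$, then all neighbours of $x$ have degree at most $N$. Treating isolated vertices separately and using \eqref{eq:mtp}, we find
\[
\begin{aligned}
 \nu P(A)&\leq\nu\{|B_2(x)|>N\}+\nu(A)+\int e(x,A_N)\,d\nu(x)\\
 &\leq\nu\{|B_2(x)|>N\}+(N+1)\nu(A).
\end{aligned}
\]
So the sequence is hub-free, and therefore tree convergent.

Let $T$ be the complete $n$-ary tree of depth $r+1$. The outcome of the walk determines the rooted colored graph formed by the visited vertices and the traversed edges. Suppose that $|B_{r+1}(x_o)|\leq N$. Expose the walk level by level. For each vertex at distance $j\leq r$ from $x_o$, select a node of depth $j$ located there, if there is one. The children of a selected node miss one of the neighbours of its position with probability at most $N(1-1/N)^n$. If this never happens, then by induction on $j$ every vertex of $B_r(x_o)$ has a selected node, and all edges at these vertices are traversed. Hence the $r$-ball of the observed graph is the true ball, except with probability at most
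\[
 \nu\{|B_{r+1}(x)|>N\}+N^2(1-1/N)^n.
\]
By tightness, this is uniformly small if first $N$ and then $n$ is chosen large. Thus $\calQ_{k,r}$ is uniformly approximated by a linear image of $\calT_{k,T}$, and the sequence is local-global convergent.
\end{proof}

We next recall the \emph{random walk convergence} of \cite{BSz}. Give a finite graph with at least one edge the measure $\nu$ proportional to the degree. Its $j$-profile is the set of joint laws of $(v_1,\dots,v_j,Pv_1,\dots,Pv_j)$, for all $v_i\colon X\to[-1,1]$. A sequence is random walk convergent if, for every $j$, the $j$-profiles are Cauchy in the Hausdorff distance induced by the L\'evy--Prokhorov metric. This is action convergence of the operators $P$.

\begin{corollary}\label{cor:action}
Let $(G_n)$ be any sequence of finite graphs with at least one edge, with measures proportional to the degrees. The following are equivalent:
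\begin{enumerate}[label=(\alph*)]
 \item $(G_n)$ is tree convergent, or equivalently pair convergent;
 \item $(G_n)$ is random walk convergent;
 \item for every $k$, the sets of all pairs
 \[
  \bigl(\operatorname{law}(f(x_0),f(x_1)),\ \operatorname{law}(f(x_0),f(x_2))\bigr)
 \]
 converge, where $f$ is a $k$-coloring and $x_0,x_1,x_2$ is the stationary walk.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (a) implies (c). For (b), round $(v_1,\dots,v_j)$ to a fine finite grid and regard it as a coloring. The average of $v_i$ over $n$ independent neighbours of $x$ estimates $Pv_i(x)$ with variance at most $1/n$. So the $j$-profile is uniformly approximated by images of sets of star statistics, and (a) implies (b).

Section~\ref{sec:comparison} used $D_K$ only through Lemma~\ref{lem:copy}. For the converses it is therefore enough to verify the conclusion of that lemma for fixed $A$ and $\delta>0$, whenever $G$ and $G'$ are sufficiently late members of the sequence.

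Under (c), this follows by expanding the square in Lemma~\ref{lem:copy}(b), since $\|P\varphi\|_\nu^2=\E\langle\varphi(x_0),\varphi(x_2)\rangle$. Under (b), match the indicator functions of the color classes of $g'$ with functions $v_a$, $a\in A$, on $G$. These are close in $L^1(\nu)$ to the indicator functions of the classes of some coloring $g$. As $P$ is a contraction of $L^1(\nu)$, the law of the vector $(\one_{g=a},P\one_{g=a})_{a\in A}$ is close to its counterpart on $G'$. The quantities in Lemma~\ref{lem:copy} are means of bounded functions of this vector, with Lipschitz constants depending only on $|A|$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\subsection{The observations and the damping}

Both laws in the pair statistic are needed, even for $2$-regular graphs. Borgs, Chayes and Gamarnik \cite{BCG} showed that the sets of laws of $(f(x),f(y))$ converge along a sequence that alternates between growing unions of $4$-cycles and of $6$-cycles. For the other law, compare a hexagon with two disjoint triangles. In both graphs, $(y,z)$ is a uniform ordered pair of distinct points from one of two disjoint triples. So the two graphs have the same set of laws of $(f(y),f(z))$.

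The damping cannot be omitted either.

\begin{proposition}\label{prop:hubs}
There is a sequence of finite graphs with uniform measures that is cherry convergent but not tree convergent.
\end{proposition}

\begin{proof}
Let $G_n$ consist of $n^2$ disjoint stars with $n$ leaves each. Obtain $G'_n$ by joining every two centres. For any coloring, the cherries in the two graphs agree unless the root is a centre, which has probability $1/(n+1)$. Let $x_0,x_1,x_2,x_3$ be the walk from a leaf. The event $x_1=x_3$ is certain in $G_n$ and has probability $O(1/n)$ in $G'_n$. By compactness, $(G_n)$ has a cherry convergent subsequence. Alternate between $G_n$ and $G'_n$ along it.
\end{proof}

\subsection{The exponents}

\begin{theorem}\label{thm:sharp}
The powers of $\delta$ in parts (i), (ii) and (iii) of Theorem~\ref{thm:comparison} cannot be increased. This holds for finite graphs with uniform measures, and even if $K$ is allowed to be an arbitrary function of $k$, $T$ and $\gamma$.
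\end{theorem}

\begin{proof}
For (iii), let $G$ be a union of triangles. Obtain $G'$ by rearranging a fraction $p$ of the vertices into hexagons. Then $D_K(G,G')\leq p$ for all $K$, while the probabilities of returning in three steps differ by $p/4$. Take $\gamma=p$ and let $p\to0$.

For (i) and (ii), let $T$ consist of the root $o$, its children $u$ and $v$, and a child $w$ of $v$. For every rational $0<p\leq1/2$ we construct finite graphs $G_n,G'_n$ with $\nu P\leq3\nu$ such that
\begin{equation}\label{eq:close}
 \limsup_{n\to\infty}D_K(G_n,G'_n)\leq p^2\qquad\text{for every }K,
\end{equation}
while their sets $\calT_{4,T}$, and also their sets $\dT_{4,T}$, are at distance at least $c_0p-o(1)$ for an absolute constant $c_0>0$. Taking $\gamma=p^2$ and letting $p\to0$ then proves the theorem.

\emph{Two Markov chains.} The state space is $\{0,1,2\}\times\{+,-\}$, and we call the two coordinates the layer and the sign. In both chains the layer moves as follows. From $0$ it goes to $1$ or $2$, each with probability $1/2$. From $1$ it goes to $2$ with probability $p$, and otherwise stays. From $2$ it never moves. In the chain $Q$, the sign never changes. In the chain $Q'$, the sign is resampled uniformly on every step that starts or ends in layer $1$, and is kept on all other steps.

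\emph{The graphs.} Let $n$ run through the multiples of twice the denominator of $p$. Define a symmetric matrix by
\[
 n_{00}=0,\quad n_{01}=n_{02}=2n,\quad n_{12}=2pn^2,\quad n_{11}=2(1-p)n^2,\quad n_{22}=2n^3.
\]
A gadget has six vertex classes of the same size, one for each state. In the first gadget, the classes $(i,\sigma)$ and $(j,\sigma)$ are joined by an $n_{ij}$-regular graph, which is bipartite if the classes are distinct. The second gadget is the same, except that for $1\in\{i,j\}$ the classes $(i,\sigma)$ and $(j,\sigma')$ are joined by an $(n_{ij}/2)$-regular graph for all signs $\sigma,\sigma'$.

For every even $d\geq4$ and every sufficiently large number of vertices, there is a $d$-regular graph whose nontrivial eigenvalues are $O(\sqrt d)$ in absolute value \cite{Fr}. We use these graphs and their bipartite double covers. Let $G_n$ and $G'_n$ consist of $n$ disjoint copies of the first and of the second gadget, respectively.

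The transition matrices between the classes converge to $Q$ and $Q'$. These have column sums at most $2$, so $\nu P\leq3\nu$ for large $n$. By the eigenvalue bound, the operator $P$ of a gadget is within $o(1)$, in $L^2$ operator norm, of the operator that averages over classes and then applies $Q$ or $Q'$. Also, all degrees tend to infinity. Consequently, uniformly over $K$-colorings of a gadget, the colors seen by a cherry or by the $T$-indexed walk follow this model up to an error $o(1)$: the states move according to the chain from a uniform start, and a node in the state $(i,\sigma)$ independently receives a color from the color distribution $\mu_i^\sigma$ of that class. As $n\to\infty$, the corresponding sets of statistics of $G_n$ and $G'_n$ tend to the convex hulls of the sets given by the two models. We may therefore work in the models.

\emph{The cherries are close.} A cherry statistic for $Q$ is the average of two statistics in which the distributions do not depend on the sign. Each of these is also a statistic for $Q'$.

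Conversely, given distributions $\mu_i^\sigma$ for $Q'$, use the same distributions for $Q$, but replace both $\mu_1^+$ and $\mu_1^-$ by their average. Cherries rooted in layer $0$ or $2$ have the same law in the two models. So do cherries rooted in layer $1$, unless both leaves are in layer $2$. That has probability at most $p^2$, which proves \eqref{eq:close}.

\emph{The trees are far apart.} Use the colors $0,1,+,-$, and write $f_a$ for the color at the node $a$. Consider the events
\[
\begin{aligned}
 A_1&=\{f_u=0\},\\
 A_2&=\{f_o=0,\ f_u=+,\ f_v=-\},\\
 A_3&=\{f_o=0,\ f_u=+,\ f_w=-\}.
\end{aligned}
\]
For the chain $Q$ and any color distributions,
\begin{equation}\label{eq:test}
 \Prob(A_3)\leq\Prob(A_1)+2\,\Prob(A_2).
\end{equation}
Indeed, the columns of $Q$ in layers $1$ and $2$ have sums at least $1$. So the probability that the root lies in one of these layers and has color $0$ is at most $\Prob(A_1)$. From a state in layer $0$, the two-step distribution is at most twice the one-step distribution. So roots in layer $0$ contribute at most $2\,\Prob(A_2)$.

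For $Q'$, color layers $0$ and $1$ by $0$ and $1$, and color layer $2$ by its sign. Then $\Prob(A_1)=\Prob(A_2)=0$, whereas
\[
 \Prob(A_3)=\frac16\cdot\frac12\cdot\frac12\cdot\frac p2=\frac p{48}.
\]
Only the node $v$ is damped, and $\theta\geq1/4$, so $\tau_T/4\leq\widetilde\tau_T\leq\tau_T$. By \eqref{eq:test}, the linear functional
\[
 \tau\mapsto\tau(A_3)-4\tau(A_1)-8\tau(A_2)
\]
is at most $o(1)$ on both $\calT_{4,T}(G_n)$ and $\dT_{4,T}(G_n)$. It is at least $p/192-o(1)$ at some point of $\calT_{4,T}(G'_n)$, and at some point of $\dT_{4,T}(G'_n)$. This gives the required lower bound.
\end{proof}

\end{document}
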